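\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\numberwithin{equation}{section}
\numberwithin{lem}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\V}{\mathcal V}
\newcommand{\bu}{\mathbf u}
\newcommand{\bff}{\mathbf f}
\newcommand{\bd}{\mathbf d}

\title[A Borg--Marchenko theorem in dimension two]{Low energy resolvent expansions and a Borg--Marchenko theorem in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a half line, one function of the energy determines the potential of a Schr\"odinger operator. We prove that in the plane finitely many functions of the energy suffice, provided the potential is radial and of one sign near the outer edge of its support. Elsewhere the potential is an arbitrary smooth complex function, and none of its values, including the radial ones, are assumed known. The data are the values of the resolvent kernel at finitely many pairs of points, six pairs in the simplest case. It is enough to know the coefficients of their low energy expansions, or the corresponding waves at late times. The logarithmic terms of the expansion supply the variable that the data appear to lack.
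\end{abstract}
\maketitle

\section{Introduction}

We study how much of a planar Schr\"odinger operator can be read from its low energy resolvent expansion at a few points. Before giving the general statements, we describe three special cases.

\subsection{Examples and applications}\label{s:ex}
Let $\D$ be the open unit disc. Let $V$ be a bounded potential which is smooth in $\D$, vanishes outside $\D$, and is radial and positive for $1/4<|x|<1$. Let $G(\lambda;x,y)$ be the integral kernel of $R(\lambda)=(-\Delta+V-\lambda^2)^{-1}$. Identifying $\R^2$ with $\C$, fix two sources and three receivers,
\begin{equation}\label{e:points}
 y_1=2,\qquad y_2=2e^{i\pi\sqrt2},\qquad z_k=\tfrac23e^{2\pi ik/3},\quad k=1,2,3 .
\end{equation}

\subsubsection{Low energy coefficients}
Christiansen and Datchev \cite[Proposition 4.1]{CD} expand $R(\lambda)$ in a convergent series near $\lambda=0$. At each of the six pairs $(z,y)$ in \eqref{e:points} the expansion has the form
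\begin{equation}\label{e:cd}
 G(\lambda;z,y)=\sum_{j\ge -j_0}\ \sum_{k\le k_0(j)}B_{2j,k}(z,y)\,\lambda^{2j}(\log\lambda)^k .
\end{equation}
They relate the leading coefficients to the eigenfunctions and resonant states at zero energy. By Theorem \ref{t:six} below, the six arrays of numbers $B_{2j,k}(z,y)$ determine $V$ completely.

Thus six functions of one variable determine an arbitrary smooth function of two variables on $|x|<1/4$. The usual count of variables suggests that this is impossible. That count overlooks the fact that the coefficients in \eqref{e:cd} carry two indices.

\subsubsection{Wave tails}
Let $E(t,x,y)$ be the wave produced by an impulse at $y$:
\begin{equation}\label{e:wave}
 (\partial_t^2-\Delta+V)E=\delta(t)\delta(x-y),\qquad E=0\ \text{ for }t<0 .
\end{equation}
For any $T>0$, the six signals $E(t,z_k,y_i)$, $t>T$, determine $V$: see Corollary \ref{c:wave}. The recording may begin long after the wavefronts have passed.

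\subsubsection{Arbitrary potentials}
Let $\rho<1$, and let $q\in C_c^\infty(\R^2;\C)$ be supported in $|x|\le\rho$. Theorem~\ref{t:gen} applies to $V=q+\varepsilon\mathbf 1_\D$ for every real $\varepsilon\ne0$, however small. Two sources and a finite set of receivers, depending only on $\rho$, determine both $q$ and $\varepsilon$.

\subsection{Our methods}
The proof has three steps. First, the low energy expansion allows us to treat $\lambda$ and $\log\lambda$ as independent variables. Each datum then extends to a meromorphic function on $\C^2$.

Second, we take $\lambda=i\kappa$ with $\kappa$ large, and study the poles of this function in the logarithmic variable. The radial edge of $V$ separates them into groups, one for each absolute value of the angular momentum. The residues approximate the Fourier coefficients of $G(i\kappa;\cdot,z)$ outside $\D$. In this way a receiver at $z$ becomes a source whose wave is observed in all directions. The approximation has an error, caused by multiple scattering between the edge and the interior. When two potentials are compared, however, this error arrives late, with a delay governed by the support of their \emph{difference}. This is Proposition \ref{p:field}, the central estimate of the paper.

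Third, we show that the time available before the error arrives is enough to shrink the support of the difference. We use a Carleman estimate behind the light cone of each receiver. The boundary terms on the cones have no sign, but they cancel when the receivers surround the point in question.

\subsection{Uniqueness theorems}

\begin{defin}\label{d:class}
For $0<\rho<1$, let $\V_\rho$ be the set of bounded functions $V\colon\R^2\to\C$ such that
\begin{enumerate}
\item $V$ is $C^\infty$ in $\D$ and zero outside $\D$, and $\supp V$ contains the unit circle;
\item on $\rho<|x|<1$, $V$ is radial and real, and does not change sign.
\end{enumerate}
\end{defin}

The sources are any two points $y_1,y_2$ with $|y_i|>1$ whose polar angles $\alpha_1,\alpha_2$ satisfy, for some $c,N>0$,
\begin{equation}\label{e:dio}
 |\sin(l(\alpha_1-\alpha_2))|\ge c\,l^{-N},\qquad l=1,2,\dots
\end{equation}
This holds for almost every pair of angles, and in particular for \eqref{e:points}. Given $V_1,V_2$, with resolvent kernels $G_1,G_2$, and a finite set $Z\subset\D$, our hypothesis is
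\begin{equation}\label{e:data}
 G_1(\lambda;z,y_i)-G_2(\lambda;z,y_i)=O(\lambda^n)\ \text{ as }\lambda\downarrow0,\qquad\text{for all }n,\ z\in Z,\ i=1,2 .
\end{equation}
It holds if the coefficients in \eqref{e:cd} agree. By analytic continuation, it also holds if the kernels agree at these pairs of points on some interval of energies.

\begin{thm}\label{t:six}
Let $\rho<1/3$, and let $Z$ consist of the vertices of an equilateral triangle inscribed in the circle $|x|=2/3$. If $V_1,V_2\in\V_\rho$ satisfy \eqref{e:data}, then $V_1=V_2$.
\end{thm}

With more receivers, the radial layer can be arbitrarily thin.

\begin{defin}\label{d:surround}
A finite set $Z\subset\D$ is \emph{$\rho$-surrounding} if every $x$ with $|x|\le\rho$ lies in the interior of the convex hull of
\[
 Z_x=\{z\in Z\setminus\{x\}\colon\ |x|+|z|+|x-z|<2\}.
\]
\end{defin}

\begin{thm}\label{t:gen}
Let $0<\rho<1$, and let $Z$ be $\rho$-surrounding. If $V_1,V_2\in\V_\rho$ satisfy \eqref{e:data}, then $V_1=V_2$.
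\end{thm}

\noindent\textbf{Remarks.} 1. By Lemma \ref{l:sets}, $\rho$-surrounding sets exist for every $\rho<1$. If $\rho<2\sqrt2-2=0.828\dots$, then all the receivers can be placed in the radial layer $\rho<|x|<1$.

\noindent 2. There is no smallness, analyticity or genericity assumption. Eigenvalues and resonances at zero are allowed. One choice of points serves the whole class $\V_\rho$.

\noindent 3. The proof needs the condition at the edge for both potentials, and it needs the receivers to be inside $\D$. We do not know whether either restriction can be removed, and we prove no stability estimate.

\subsection{Background and context}
The theorem of Borg and Marchenko says that the Weyl function of a half line Schr\"odinger operator determines its potential. Simon \cite{Si} proved a local version, in which exponential closeness of Weyl functions at large negative energy gives equality of potentials near the endpoint. See \cite{GS} for a short proof and the history. We use Simon's theorem for the radial layer, and it is also the model for our passage from exponential estimates to statements about supports.

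For potentials of two variables, the known uniqueness theorems use data depending on at least two variables. Bukhgeim \cite{Bu} uses the Cauchy data of all solutions at one energy. Rakesh and Salo \cite{RS1,RS2} use two incident plane waves, observed in all directions and at all frequencies. For backscattering, Rakesh and Uhlmann \cite{RU} prove uniqueness in dimension three under a condition on angular derivatives, and they survey the earlier partial results. Helin, Lassas and Oksanen \cite{HLO} use a single specially designed source, with observation on the whole boundary. Wang, Wyman and Xi \cite{WWX} recover a metric with simple spectrum from the local Weyl functions at all points.

Results with less data have restricted the unknown or changed the equation. A single source and receiver determine coefficients which have a symmetry or are ordered \cite{Ra,BV}. Finitely many boundary measurements determine potentials in a finite dimensional space \cite{AS}. Tzou \cite{Tz} recovers a manifold from measurements at one point by using a nonlinear wave equation. We know of no earlier published theorem for a linear equation in which finitely many point-to-point responses determine a coefficient that is arbitrary on an open subset of the plane. The idea that reflections can replace an array of receivers is familiar from experiments, notably the one-channel time reversal of Draeger and Fink \cite{DF}.

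Several ingredients are adapted from earlier work. The finite rank reduction in Section \ref{s:log} is that of \cite[Proposition 4.1]{CD}; see also \cite{Va,MS}. Christiansen and Hislop \cite{CH} relate the sheets of the logarithmic cover to the physical sheet in order to study resonances, in particular on the imaginary axis. Section \ref{s:carl} follows the method of Bukhgeim and Klibanov \cite{BK}, applied one convex layer at a time as in Stefanov and Uhlmann \cite{SU}. Carleman weights peaked on a wavefront, and the cancellation of the boundary terms of two opposite plane waves, are due to Rakesh and Salo \cite{RS1,RS2}. See \cite{KRS} for a related use of point sources with time dependent coefficients.

\subsection{Plan of the paper}
Section \ref{s:pre} collects standard estimates and the results we quote, and constructs surrounding sets. Sections \ref{s:log}, \ref{s:neg} and \ref{s:carl} carry out the three steps above. The theorems are proved in Section \ref{s:end}.

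\subsection{Notation and conventions}
\begin{itemize}
\item $R_0(\lambda)=(-\Delta-\lambda^2)^{-1}$, and $\Box=\partial_t^2-\Delta$. Resolvent kernels are continued meromorphically from $\operatorname{Im}\lambda>0$ to the Riemann surface of $\log\lambda$.
\item An index $j=1,2$ marks an object associated with $V_j$, and $W=V_1-V_2$.
\item $I_m=I_{-m}$ and $K_m=K_{-m}$ are the modified Bessel functions, and $\langle m\rangle=1+|m|$.
\item Positive constants $c,C$ may change from line to line. They do not depend on the large parameters $\kappa,\tau$ or on the Fourier indices $l,m,n$. We write $a\asymp b$ for $cb\le a\le Cb$.
\item $a\lesssim b$ means that $a\le C\kappa^Cb$ for $\kappa\ge C$. Thus $\lesssim$ ignores powers of $\kappa$.
\end{itemize}

\section{Preliminaries}\label{s:pre}

\subsection{The free resolvent}
The kernel of $R_0(\lambda)$ is $\frac i4H_0^{(1)}(\lambda|x-y|)$. It is the value at $\ell=\log\lambda$ of
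\begin{equation}\label{e:r0}
 R_0(\lambda,\ell)(x,y)=-\frac1{2\pi}\big(\ell+\log|x-y|\big)J_0(\lambda|x-y|)+H(\lambda^2|x-y|^2),
\end{equation}
where $H$ is a fixed entire function. For $\kappa>0$ and $\zeta\in\C$ we have
\begin{equation}\label{e:r0zeta}
 2\pi R_0\big(i\kappa,\log(i\kappa)-\zeta\big)(x,y)=K_0(\kappa|x-y|)+\zeta I_0(\kappa|x-y|).
\end{equation}
In polar coordinates put $h_m(x)=I_m(\kappa r)e^{im\theta}$, $m\in\mathbb Z$. If $y$ has polar angle $\alpha$, then Graf's addition formulas read
\begin{equation}\label{e:graf}
\begin{split}
 I_0(\kappa|x-y|)&=\sum_m(-1)^mh_{-m}(y)h_m(x),\\
 K_0(\kappa|x-y|)&=\sum_mK_m(\kappa|y|)e^{-im\alpha}h_m(x),\qquad|x|<|y| .
\end{split}
\end{equation}
For $m\ge0$ and $0<s\le s'$ we have
\begin{gather}
 \frac{I_{m+1}(s)}{I_{m+1}(s')}\le\frac{I_m(s)}{I_m(s')}\le\Big(\frac s{s'}\Big)^m,\label{e:mono}\\
 I_{m+1}(s)\le\frac{2s}{2s+1}I_m(s),\qquad I_m(s)K_m(s)\le\frac Cs .\label{e:ratio}
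\end{gather}
Indeed, $I_{m+1}/I_m$ is increasing and is at most $s/\big(m+\frac12+(s^2+(m+\frac12)^2)^{1/2}\big)$: see \cite{Am}. The power series shows that $s^{-m}I_m(s)$ is increasing. Finally, $I_m(s)K_m(s)$ is the $m$th Fourier coefficient of the positive function $K_0(2s|\sin(\theta/2)|)$, so it is at most $I_0(s)K_0(s)$. We also use $I_0(s)\asymp(1+s)^{-1/2}e^s$ and $K_0(s)\le Cs^{-1/2}e^{-s}$.

\subsection{Waves}
Let $|V|\le M^2$. The free solution of \eqref{e:wave} is $E_0=\frac1{2\pi}(t^2-|x-y|^2)^{-1/2}$ for $t>|x-y|$, and zero otherwise. Since $E_0\ge0$, the Duhamel series for $E$ is majorized term by term by the one for the potential $-M^2$, whose sum is $E_0\cosh(M(t^2-|x-y|^2)^{1/2})$. Hence $|E|\le e^{Mt}E_0$, and for $\kappa>M$,
\begin{equation}\label{e:laplace}
 |E-E_0|\le Ce^{Mt},\qquad G(i\kappa;x,y)=G(i\kappa;y,x)=\int_0^\infty e^{-\kappa t}E(t,x,y)\,dt .
\end{equation}
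In particular, for $x,y\in\overline\D$ and $\kappa\ge M+1$,
\begin{equation}\label{e:gbound}
 |G(i\kappa;x,y)|\le K_0((\kappa-M)|x-y|)\le C|x-y|^{-1/2}e^{-\kappa|x-y|}.
\end{equation}

\subsection{Three quoted results}
The first two are Lemma A.2.1 and Theorem 1.2 of \cite{Si}; see also \cite{GS}.

\begin{lem}\label{l:lap}
If $g\in L^1(0,T)$ and $\int_0^Te^{-\kappa t}g(t)\,dt=O(e^{-\kappa T})$ as $\kappa\to+\infty$, then $g=0$ a.e.
\end{lem}

\begin{lem}\label{l:bm}
Let $q_1,q_2\in L^1(\rho,1)$ be real, and let $\xi_j''=(q_j+\kappa^2)\xi_j$, $\xi_j(\rho)=0$, $\xi_j'(\rho)=1$. If $(\xi_1'/\xi_1-\xi_2'/\xi_2)(1)=O(e^{-2\kappa b})$ as $\kappa\to+\infty$ for every $b<1-\rho$, then $q_1=q_2$ a.e.
\end{lem}

The third is the standard global form of Tataru's theorem \cite{Ta}, which gives unique continuation across noncharacteristic surfaces for $\Box+V(x)$ with $V$ bounded; see also \cite{LL}. One reduces to $H^2_{\mathrm{loc}}$ solutions by mollifying in $t$.

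\begin{lem}\label{l:uc}
Let $0<a<1$ and $V\in L^\infty(\R^2)$. Let $w\in L^2_{\mathrm{loc}}$ solve $(\Box+V)w=0$ in $\R\times\{|x|>a\}$. If $w=0$ for $|x|>1$, $t<T$, then $w=0$ for $|x|>a$, $t<T-(1-a)$.
\end{lem}

\subsection{Surrounding sets}

\begin{lem}\label{l:sets}
The set $Z$ of Theorem \ref{t:six} is $\rho$-surrounding for $\rho<1/3$. There is a $\rho$-surrounding set for every $\rho<1$, and if $\rho<r<2\sqrt2-2$ there is one on the circle $|z|=r$.
\end{lem}

\begin{proof}
The triangle has inradius $1/3$, and $|x|+|z|+|x-z|\le2|x|+2|z|<2$ for $|x|<1/3$. This proves the first claim.

For a given finite set, the condition in Definition \ref{d:surround} is open in $x$, and it persists when points are added. By compactness it is enough to treat one $x$ at a time. For the second claim, take a small triangle around $x$. For the third, note that on the arc $|z|=r$, $(z-x)\cdot x\ge0$ we have $|x-z|^2\le r^2-|x|^2$. Hence $|x|+|z|+|x-z|\le(1+\sqrt2)r<2$ there. The strict inequality persists on a neighborhood of the arc in the circle. The convex hull of finitely many suitable points of that neighborhood contains $x$ in its interior.
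\end{proof}

\section{The logarithm as an independent variable}\label{s:log}

Let $V$ be bounded and zero outside $\D$, and fix $z\in\D$ and $|y|>1$. By \eqref{e:r0}, $R_0(\lambda,\ell)V$ is a compact operator on $C(\overline\D)$ which is entire in $(\lambda^2,\ell)$. Let $\Omega\subset\C^2$ be the set of $(\lambda,\ell)$ where $I+R_0(\lambda,\ell)V$ is invertible. It contains $(i\kappa,\log(i\kappa))$ for large $\kappa$. By analytic Fredholm theory, its complement is a proper analytic subset of $\C^2$. On $\Omega$ define
\begin{equation}\label{e:gext}
 v=(I+R_0(\lambda,\ell)V)^{-1}R_0(\lambda,\ell)(\cdot,y),\qquad\mathcal G(\lambda,\ell)=v(z).
\end{equation}
By the resolvent identity, $G(\lambda;z,y)=\mathcal G(\lambda,\log\lambda)$. We now show that this restriction determines $\mathcal G$. The function $h$ below is needed only for Corollary \ref{c:wave}.

\begin{prop}\label{p:log}
Let $h$ be entire, and suppose that $G_1(\lambda;z,y)-G_2(\lambda;z,y)=h(\lambda)+O(\lambda^n)$ as $\lambda\downarrow0$, for all $n$. Then $\mathcal G_1(\lambda,\ell)-\mathcal G_2(\lambda,\ell)=h(\lambda)$ on $\Omega_1\cap\Omega_2$. In particular, $h$ is even.
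\end{prop}

\begin{proof}
1. Let $\mathcal R$ be the ring of polynomials in $\ell$ whose coefficients are holomorphic functions of $(\lambda,\lambda^2\ell)$ near $(0,0)$. Each $P\in\mathcal R$ has an expansion $\sum_{k\ge0}\lambda^kP_k(\ell)$ with polynomial coefficients. If $P_k$ is the first nonzero one, then
\[
 P(\lambda,\log\lambda)=\lambda^kP_k(\log\lambda)+O(\lambda^{k+1/2}),\qquad\lambda\downarrow0 .
\]
Hence, if $P\ne0$, then $|P(\lambda,\log\lambda)|\ge c\lambda^k$ for small $\lambda>0$.

2. We show that $\mathcal G$ is a quotient of elements of $\mathcal R$. By \eqref{e:r0},
\[
 R_0(\lambda,\ell)V=T_0+\ell T_1+T_2(\lambda,\lambda^2\ell),
\]
where $T_0$ is compact, $T_1$ has rank at most one, and $T_2$ is holomorphic with $T_2(0,0)=0$. Write $T_0=T_0'+T_0''$ with $T_0'$ of finite rank and $\|T_0''\|<1/2$. Then $U=(I+T_0''+T_2)^{-1}$ is holomorphic in $(\lambda,\lambda^2\ell)$ near $(0,0)$, and
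\[
 I+R_0(\lambda,\ell)V=(I+T)U^{-1},\qquad T=(T_0'+\ell T_1)U .
\]
The range of $T$ lies in a fixed finite dimensional space $Y$, and $(I+T)^{-1}=I-((I+T)|_Y)^{-1}T$. Cramer's rule gives $\mathcal G=P/Q$ with $P,Q\in\mathcal R$ and $Q=\det((I+T)|_Y)$. Since $\Omega$ is dense, $Q\ne0$. (Carrying out the division at $\ell=\log\lambda$ gives the pointwise expansion \eqref{e:cd}.)

3. Write $\mathcal G_j=P^{(j)}/Q^{(j)}$. By hypothesis, the element $P^{(1)}Q^{(2)}-P^{(2)}Q^{(1)}-hQ^{(1)}Q^{(2)}$ of $\mathcal R$ is $O(\lambda^n)$ for all $n$ on $\ell=\log\lambda$. By step 1 it is zero. Thus $\mathcal G_1-\mathcal G_2=h$ on a nonempty open subset of $\Omega_1\cap\Omega_2$. The latter set is connected, being the complement of a proper analytic set, so the identity holds on all of it. Both $\mathcal G_j$ are even in $\lambda$, and therefore so is $h$.
\end{proof}

\section{Estimates at large negative energy}\label{s:neg}

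The goal of this section is Proposition \ref{p:field}, which converts \eqref{e:data} into information about whole waves. Let $V\in\V_\rho$ and $z\in\D$, and let $|y|>1$, with polar angle $\alpha$. For large $\kappa$, the function
\[
 F(\zeta)=2\pi\,\mathcal G\big(i\kappa,\log(i\kappa)-\zeta\big)
\]
is meromorphic on $\C$. By Proposition \ref{p:log}, \eqref{e:data} implies that $F_1=F_2$ for every pair $(z,y_i)$ and every large $\kappa$.

Fix $r_1<1$ with $r_1>|z|$ and $3r_1>1+2\rho$. Constants may depend on $r_1$, which will eventually be taken close to $1$.

\subsection{Partial waves}
Let $V^0=V\mathbf 1_{|x|>\rho}$ be the radial part of $V$. Define
\[
 u_m=(I+R_0(i\kappa)V)^{-1}h_m,\qquad A_{mn}=\frac1{2\pi}\int Vh_{-m}u_n\,dx,
\]
and define $u_m^0$ and $A^0_{mn}$ in the same way from $V^0$. By symmetry, $A^0$ is diagonal, with entries $\mu_m=\mu_{-m}$. If $V'$ is a second potential, with corresponding $u_m'$ and $A'_{mn}$, then the resolvent identity and the symmetry of the kernel of $R_0(i\kappa)$ give
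\begin{equation}\label{e:diff}
 A_{mn}-A'_{mn}=\frac1{2\pi}\int(V-V')u'_{-m}u_n\,dx .
\end{equation}
We use two sequences of weights,
\[
 b_m=\Big(\int_\rho^1|V^0(r)|I_m(\kappa r)^2r\,dr\Big)^{1/2},\qquad p_m=I_m(\kappa r_1).
\]
Note that $b_m\le CI_m(\kappa)$.

\begin{lem}\label{l:partial}
There is $\eta>0$ such that, for large $\kappa$ and uniformly in $m$,
\begin{gather}
 u_m^0=(1+O(\kappa^{-1}))h_m,\qquad u_0=(1+O(\kappa^{-1}))h_0\qquad\text{on }\overline\D,\label{e:born}\\
 |\mu_m|\asymp b_m^2,\qquad|\mu_{|m|+1}|\le\big(1-\tfrac1{2\kappa}\big)|\mu_m|,\label{e:gap}\\
 p_m/b_m\le Ce^{-\eta(\kappa+|m|)},\label{e:pb}\\
 |u_m(x)|+|u^0_m(x)|\lesssim p_me^{-\kappa(r_1-|x|)}\qquad\text{for }|x|\le r_1.\label{e:um}
\end{gather}
\end{lem}

\begin{proof}
1. On functions $g(r)e^{im\theta}$, the operator $R_0(i\kappa)$ has kernel $I_m(\kappa r_<)K_m(\kappa r_>)$ with respect to $r'\,dr'$, where $r_<=\min(r,r')$ and $r_>=\max(r,r')$. Since $I_m$ increases and $K_m$ decreases, \eqref{e:ratio} gives
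\[
 \int_0^1I_m(\kappa r_<)K_m(\kappa r_>)I_m(\kappa r')\,r'dr'\le I_m(\kappa r)\int_0^1(I_mK_m)(\kappa r')\,r'dr'\le\frac C\kappa I_m(\kappa r).
\]
The Neumann series now gives \eqref{e:born} for $u_m^0$. It also gives \eqref{e:born} for $u_0$, because $|V|\le C\mathbf 1_\D$ and the kernel of $R_0(i\kappa)$ is positive.

2. Write $V^0=\pm\sigma^2$ with $\sigma\ge0$. Since $\|R_0(i\kappa)\|_{L^2\to L^2}=\kappa^{-2}$,
\[
 \mu_m=\pm\frac1{2\pi}\big((I\pm\sigma R_0(i\kappa)\sigma)^{-1}\sigma h_m,\sigma h_m\big)_{L^2}=\pm b_m^2\big(1+O(\kappa^{-2})\big).
\]
By \eqref{e:ratio}, $b_{|m|+1}^2\le(1+\frac1{2\kappa})^{-2}b_m^2$. Together these prove \eqref{e:gap}.

3. Let $r_2=(1+r_1)/2$. The unit circle lies in $\supp V^0$, so $b_m\ge cI_m(\kappa r_2)$. By \eqref{e:mono}, the quotient $I_m(\kappa r_1)/I_m(\kappa r_2)$ is bounded both by $(r_1/r_2)^{|m|}$ and by $I_0(\kappa r_1)/I_0(\kappa r_2)\le Ce^{-\kappa(r_2-r_1)}$. The geometric mean of these bounds gives \eqref{e:pb}.

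4. For $|x|\le r_1$, \eqref{e:mono} gives $|h_m(x)|\le p_mI_0(\kappa|x|)/I_0(\kappa r_1)$. With \eqref{e:born}, this proves \eqref{e:um} for $u_m^0$. For $u_m$, use $u_m=u_m^0-R(i\kappa)(V-V^0)u_m^0$, the bound \eqref{e:gbound}, and $|x'|-|x-x'|\le|x|$.
\end{proof}

Let $X$ and $X'$ be the spaces of sequences with norms $\sum_mp_m|f_m|$ and $\sup_m|f_m|/p_m$ respectively. They are paired by $\langle\mathbf g,\bff\rangle=\sum_mg_mf_m$. Put $\bu=(u_m(z))_m$ and $B=A-A^0$. By \eqref{e:um} and \eqref{e:diff},
\begin{equation}\label{e:norms}
 \|\bu\|_{X'}\lesssim e^{-\kappa(r_1-|z|)},\qquad\|B\|_{X\to X'}\lesssim\varepsilon,\qquad\text{where }\varepsilon=e^{-2\kappa(r_1-\rho)}.
\end{equation}

\subsection{Poles in the logarithmic variable}
Let $\zeta_m=-(-1)^m/\mu_m$. Let $D$ be the diagonal matrix, and $\bd$ the sequence, with entries
\[
 D_m=(-1)^m+\zeta\mu_m=\mu_m(\zeta-\zeta_m),\qquad d_m=\big((-1)^mK_m(\kappa|y|)+\zeta I_m(\kappa|y|)\big)e^{-im\alpha}.
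\]

\begin{lem}\label{l:formula}
For large $\kappa$, the function $F$ has no poles in the open set
\[
 \mathcal U=\{\zeta\colon|\zeta-\zeta_m|>\varepsilon|\zeta|\text{ for all }m\}.
\]
On $\mathcal U$ we have $\|\zeta D^{-1}B\|_{X\to X}\le1/2$, and
\begin{equation}\label{e:formula}
 F(\zeta)=\langle\bu,\bff\rangle,\qquad\text{where }\bff\in X\text{ solves }\ \bff+\zeta D^{-1}B\bff=D^{-1}\bd .
\end{equation}
\end{lem}

\begin{proof}
On $\mathcal U$, \eqref{e:gap} and \eqref{e:pb} give $\|\zeta D^{-1}\|_{X'\to X}\le\varepsilon^{-1}\sum_mp_m^2/|\mu_m|\le C\varepsilon^{-1}e^{-2\eta\kappa}$. With \eqref{e:norms}, this proves the norm bound.

For $\zeta$ outside a discrete set, let $v$ be as in \eqref{e:gext}. By \eqref{e:r0zeta} and \eqref{e:graf},
\[
 2\pi(I+R_0(i\kappa)V)v=\sum_mf_mh_m,\qquad(-1)^mf_m=d_m-\zeta\int Vh_{-m}v\,dx .
\]
By \eqref{e:mono} and \eqref{e:ratio}, $\sum_m|f_m|I_m(\kappa)<\infty$. So $\bff\in X$, and the series converges uniformly on $\overline\D$. Hence $2\pi v=\sum_nf_nu_n$ and $\int Vh_{-m}v\,dx=(A\bff)_m$. This gives $F=\langle\bu,\bff\rangle$ and $(D+\zeta B)\bff=\bd$, which is \eqref{e:formula}. The solution of the equation in \eqref{e:formula} is holomorphic on $\mathcal U$, so the formula extends across the discrete set.
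\end{proof}

For $l\ge0$ let $\Gamma_l$ be the positively oriented circle $|\zeta-\zeta_l|=|\zeta_l|/(4\kappa)$. By \eqref{e:gap} it encloses no $\zeta_m$ with $|m|\ne l$, and
\begin{equation}\label{e:dist}
 |\zeta-\zeta_m|\ge\frac1{4\kappa}\max(|\zeta_l|,|\zeta_m|),\qquad\zeta\in\Gamma_l,\ m\in\mathbb Z .
\end{equation}
In particular $\Gamma_l\subset\mathcal U$. Put $\beta_l=I_l(\kappa|y|)/b_l$.

\begin{lem}\label{l:contour}
Uniformly for $l\ge0$ and $\zeta\in\Gamma_l$, we have
\begin{equation}\label{e:ongamma}
 |\zeta/D_m|\lesssim b_m^{-2},\qquad\|\zeta D^{-1}\|_{X'\to X}\lesssim1,\qquad\|\bff\|_X\lesssim\beta_l .
\end{equation}
Moreover, there are numbers $\gamma_l$ with $|\gamma_l|\asymp\beta_l/b_l$ such that, for every $\mathbf g\in X'$,
\begin{equation}\label{e:residue}
 \frac1{2\pi i}\int_{\Gamma_l}\langle\mathbf g,D^{-1}\bd\rangle\frac{d\zeta}\zeta=\gamma_l\sum_{|m|=l}g_me^{-im\alpha}.
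\end{equation}
\end{lem}

\begin{proof}
On $\Gamma_l$ we have $|\zeta|\asymp b_l^{-2}$, and $|D_m|\ge c\kappa^{-1}\max(1,b_m^2/b_l^2)$ by \eqref{e:dist}. This gives the first bound in \eqref{e:ongamma}, and the second follows by \eqref{e:pb}. It also gives
\[
 p_m\Big|\frac{d_m}{D_m}\Big|\lesssim\frac{p_m}{b_m}\Big(b_mK_m(\kappa|y|)+\frac{b_mI_m(\kappa|y|)}{\max(b_l^2,b_m^2)}\Big).
\]
The first term in parentheses is bounded, by \eqref{e:ratio}, and $\beta_l\ge c$. The second term is at most $\beta_l$. For $|m|\ge l$ this holds because $b_m$ and $I_m$ decrease with $|m|$. For $|m|\le l$ the term equals $\beta_{|m|}$, and $\beta_l$ is nondecreasing in $l$ by \eqref{e:mono}. Summing with \eqref{e:pb}, we get $\|\bff\|_X\le2\|D^{-1}\bd\|_X\lesssim\beta_l$.

The residue theorem gives \eqref{e:residue} with $\gamma_l=I_l(\kappa|y|)/\mu_l-K_l(\kappa|y|)$. The ratio of the second term to the first has modulus at most $C(I_lK_l)(\kappa|y|)\le C/\kappa$, so $|\gamma_l|\asymp\beta_l/b_l$.
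\end{proof}

\subsection{Recovering the radial part}

\begin{prop}\label{p:radial}
If $V_1,V_2\in\V_\rho$ satisfy \eqref{e:data} with $Z$ nonempty, then $V_1^0=V_2^0$.
\end{prop}

\begin{proof}
1. We locate the poles of $F$ nearest to the origin. By \eqref{e:norms}, \eqref{e:formula} and \eqref{e:ongamma}, on $\Gamma_0$ we have
\[
 |F-\langle\bu,D^{-1}\bd\rangle|=|\langle\bu,\zeta D^{-1}B\bff\rangle|\lesssim\beta_0e^{-\kappa(3r_1-2\rho-|z|)}.
\]
On the other hand, $\beta_0e^{-\kappa(1-|z|)}\lesssim|\gamma_0u_0(z)|$ by \eqref{e:born}. Since $3r_1-2\rho>1$, \eqref{e:residue} shows that $\int_{\Gamma_0}F\,d\zeta/\zeta\ne0$ for large $\kappa$. So $F$ has a pole inside $\Gamma_0$. There are no poles in $\mathcal U$, so by \eqref{e:gap} every pole of least modulus is of the form $\zeta_0(1+O(\varepsilon))$.

2. Since $F_1=F_2$, the numbers $\mu_0$ for the two potentials satisfy $\mu_0^{(1)}=\mu_0^{(2)}(1+O(\varepsilon))$. Let $\phi_j(r)$ be $r^{1/2}$ times the function $u_0^0$ for $V_j$. It solves $\phi_j''=(q_j+\kappa^2)\phi_j$, with $q_j=V_j^0-1/(4r^2)$. By \eqref{e:diff} and Green's formula,
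\[
 \mu_0^{(1)}-\mu_0^{(2)}=(\phi_1'\phi_2-\phi_1\phi_2')(1).
\]
We have $|\mu_0^{(2)}|\le CI_0(\kappa)^2$, and $|\phi_j(1)|\asymp I_0(\kappa)$ by \eqref{e:born}. Hence $(\phi_1'/\phi_1-\phi_2'/\phi_2)(1)=O(\varepsilon)$.

Let $\xi_j$ be as in Lemma \ref{l:bm}, so that $\xi_j(1)\asymp\kappa^{-1}e^{\kappa(1-\rho)}$. The Wronskian of $\phi_j$ and $\xi_j$ is constant, and so
\[
 \Big|\frac{\xi_j'}{\xi_j}(1)-\frac{\phi_j'}{\phi_j}(1)\Big|=\Big|\frac{\phi_j(\rho)}{\phi_j(1)\xi_j(1)}\Big|\lesssim e^{-2\kappa(1-\rho)}.
\]
Since $r_1$ may be arbitrarily close to $1$, Lemma \ref{l:bm} gives $q_1=q_2$ on $(\rho,1)$.
\end{proof}

\subsection{Recovering the wave from a receiver}

\begin{prop}\label{p:field}
Let $V_1,V_2\in\V_\rho$ satisfy \eqref{e:data}, and suppose that $W=0$ for $|x|>a$, where $0<a\le\rho$. Then for each $z\in Z$,
\[
 E_1(t,x,z)=E_2(t,x,z)\qquad\text{for }|x|>a,\quad t<2-a-|z| .
\]
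\end{prop}

\begin{proof}
1. The radial parts agree, so $b_m$, $D$, $\bd$, $\Gamma_l$ and $\gamma_l$ are the same for the two potentials. Put
\[
 \mathbf g=\bu_1-\bu_2,\qquad\mathcal E=\sup_m\frac{|g_m|}{\langle m\rangle^Nb_m},\qquad T_1=3r_1-2a-|z|,
\]
with $N$ as in \eqref{e:dio}. The sequence $\mathbf g$ does not depend on the source, and $\mathcal E$ is finite by \eqref{e:norms} and \eqref{e:pb}. We claim that
\begin{equation}\label{e:claim}
 \mathcal E\lesssim e^{-\kappa T_1}.
\end{equation}

Take $y=y_i$ and $\zeta\in\Gamma_l$. By \eqref{e:formula}, the equality $F_1=F_2$ says that
\begin{equation}\label{e:split}
 \langle\mathbf g,D^{-1}\bd\rangle=\langle\mathbf g,\zeta D^{-1}B_1\bff_1\rangle-\langle\bu_2,\bff_1-\bff_2\rangle .
\end{equation}
By \eqref{e:norms} and \eqref{e:ongamma}, the $m$th entry of $\zeta D^{-1}B_1\bff_1$ has modulus $\lesssim\beta_lp_m/b_m^2$. Using \eqref{e:pb},
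\[
 |\langle\mathbf g,\zeta D^{-1}B_1\bff_1\rangle|\lesssim\beta_l\,\mathcal E\sum_m\langle m\rangle^N\frac{p_m}{b_m}\lesssim\beta_le^{-\eta\kappa}\mathcal E .
\]
For the last term of \eqref{e:split}, write
\[
 \bff_1-\bff_2=-(I+\zeta D^{-1}B_2)^{-1}\zeta D^{-1}(B_1-B_2)\bff_1 .
\]
Here $B_1-B_2=A_1-A_2$. By \eqref{e:diff}, \eqref{e:um} and the support of $W$, its norm from $X$ to $X'$ is $\lesssim e^{-2\kappa(r_1-a)}$. With \eqref{e:norms} and \eqref{e:ongamma} this gives $|\langle\bu_2,\bff_1-\bff_2\rangle|\lesssim\beta_le^{-\kappa T_1}$.

Now integrate \eqref{e:split} over $\Gamma_l$ against $d\zeta/\zeta$. By \eqref{e:residue},
\[
 \Big|\sum_{|m|=l}g_me^{-im\alpha_i}\Big|\lesssim b_l\big(e^{-\eta\kappa}\mathcal E+e^{-\kappa T_1}\big),\qquad l\ge0,\quad i=1,2 .
\]
For $l=0$ this bounds $g_0$. For $l\ge1$ it is a linear system for $(g_l,g_{-l})$ whose determinant has modulus $2|\sin(l(\alpha_1-\alpha_2))|$. By \eqref{e:dio} we obtain $\mathcal E\lesssim e^{-\eta\kappa}\mathcal E+e^{-\kappa T_1}$. For large $\kappa$ the first term on the right can be absorbed, which proves \eqref{e:claim}.

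2. Let $|x|>1$, with polar angle $\theta$. By the resolvent identity and \eqref{e:graf},
\[
 2\pi\big(G_1(i\kappa;z,x)-G_2(i\kappa;z,x)\big)=\sum_mK_m(\kappa|x|)e^{-im\theta}g_m .
\]
By \eqref{e:mono} and \eqref{e:ratio}, $b_mK_m(\kappa|x|)\le C|x|^{-|m|}$. So for fixed $x$ the sum is $O(\mathcal E)$. Taking $r_1$ close to $1$, we see that it is $O(e^{-\kappa T})$ for every $T<3-2a-|z|$.

Let $w(t,x)=E_1(t,x,z)-E_2(t,x,z)$. By \eqref{e:laplace} and Lemma \ref{l:lap}, $w=0$ for $|x|>1$ and $t<3-2a-|z|$. Also $w$ is locally bounded, and $(\Box+V_1)w=-WE_2=0$ for $|x|>a$. Lemma \ref{l:uc} completes the proof.
\end{proof}

\section{Uniqueness from surrounding point sources}\label{s:carl}

The remaining ingredient is a local statement about the wave equation.

\begin{prop}\label{p:local}
Let $V_1,V_2$ be bounded, and smooth in $\D$. Suppose that $W=0$ for $|x|>a$, where $0<a<1$, and let $|x_*|=a$. Let $z_1,\dots,z_n\in\D\setminus\{x_*\}$ have $x_*$ in the interior of their convex hull. Suppose that for some $\delta>0$ and all $k$,
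\[
 E_1(t,x,z_k)=E_2(t,x,z_k)\qquad\text{for }|x|>a,\quad t<|x_*-z_k|+\delta .
\]
Then $W=0$ near $x_*$.
\end{prop}

In the next two subsections we fix one point $z=z_k$, and write
\[
 r=|x-z|,\qquad\omega=\nabla r,\qquad s=t-r,\qquad S=t\partial_t+(x-z)\cdot\nabla .
\]
We work in $\{s\ge0\}$, near the point $P_*$ where $s=0$ and $x=x_*$. Since $Ss=s$, the vector field $S$ is tangent to the cone $s=0$. It satisfies $\Box S=(S+2)\Box$.

\subsection{The wave behind its front}

\begin{lem}\label{l:front}
There are functions $w$ and $b$, smooth up to $s=0$ near $P_*$, such that $w=0$ for $|x|>a$ and
\begin{equation}\label{e:front}
 (\Box+V_1)w=Wb,\qquad(2S+1)w\big|_{s=0}=r^{1/2}W .
\end{equation}
\end{lem}

\begin{proof}
By finite speed of propagation, $E_j(t,x,z)$ near $P_*$ depends only on the values of $V_j$ near the segment from $z$ to $x_*$, and $V_j$ is smooth there. Hadamard's construction \cite[Section 17.4]{Ho} gives $E_j=s_+^{-1/2}a_j(s,x)$, with $a_j$ smooth up to $s=0$ and $a_j(0,x)=(2\pi)^{-1}(2r)^{-1/2}$. Convolve $E_j$ in time with $2^{3/2}t_+^{-1/2}$. In $s>0$ the result is
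\[
 c_j(s,x)=2^{3/2}\int_0^1\frac{a_j(\sigma s,x)}{\sqrt{\sigma(1-\sigma)}}\,d\sigma .
\]
This function is smooth up to $s=0$, solves $(\Box+V_j)c_j=0$, and equals $r^{-1/2}$ at $s=0$. The convolution involves only earlier times, so $c_1=c_2$ for $|x|>a$ near $P_*$.

Put $w=\partial_t(c_2-c_1)$ and $b=\partial_tc_2$. The first equation in \eqref{e:front} follows. For the second, let $\nabla'$ and $\Delta'$ denote derivatives in $x$ at fixed $s$. In the coordinates $(s,x)$,
\[
 \Box=(2\omega\cdot\nabla'+r^{-1})\partial_s-\Delta',\qquad S=s\partial_s+r\,\omega\cdot\nabla' .
\]
Subtracting the equations for $c_1$ and $c_2$ at $s=0$ gives $(2\omega\cdot\nabla'+r^{-1})w=r^{-1/2}W$ there. Multiply by $r$.
\end{proof}

\subsection{A Carleman estimate}
We use the weight
\[
 \varphi=\psi(x)-\tfrac1{16}s^2,\qquad\psi(x)=\tfrac12|x+x_*|^2-2a^2 .
\]
The function $\psi$ does not depend on $z$. By the parallelogram law,
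\begin{equation}\label{e:peak}
 \varphi\le-\tfrac12|x-x_*|^2-\tfrac1{16}s^2\qquad\text{for }|x|\le a .
\end{equation}
Let $\varphi''$ be the Hessian in the coordinates $(t,x)$. At $P_*$ it equals $dx^2-\frac18ds^2$.

We write $\|\cdot\|$ for the $L^2$ norm, taken over $\{s>0\}$ for functions of $(t,x)$ and over $\R^2$ for functions of $x$. In both cases $\|v\|_\tau^2=\|dv\|^2+\tau^2\|v\|^2$. For a function $f(x)$ define the vector field
\[
 J(f)=\re\big((\nabla\psi\cdot\nabla f)\nabla\bar f\,\big)-\tfrac12\big(|\nabla f|^2-\tau^2|\nabla\psi|^2|f|^2\big)\nabla\psi .
\]
The feature of the next estimate that we need is that its main boundary term is linear in $\omega$.

\begin{lem}\label{l:carl}
Let $g$ be smooth in $\{s\ge0\}$ and supported in a sufficiently small neighborhood of $P_*$. Put $v=e^{\tau\varphi}g$ and $f=v|_{s=0}$. Then for large $\tau$,
\begin{align}
 c\|v\|_\tau^2&\le\tau^{-1}\|e^{\tau\varphi}\Box g\|^2+\int\omega\cdot J(f)\,dx+C\|f\|^2,\label{e:carl}\\
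 \|f\|_\tau^2&\le C\tau\|v\|_\tau^2+C\tau^{-1}\|e^{\tau\varphi}\Box g\|^2.\label{e:trace}
\end{align}
\end{lem}

\begin{proof}
Treating real and imaginary parts separately, we may assume that $g$ is real. For covectors $\Xi=(\Xi_t,\Xi_x)$ put
\[
 [\Xi,\Xi']=\Xi_x\cdot\Xi'_x-\Xi_t\Xi'_t,\qquad\dv\Xi=\nabla\cdot\Xi_x-\partial_t\Xi_t,\qquad\nu(\Xi)=\Xi_t+\omega\cdot\Xi_x .
\]
We identify covectors with vectors using $[\cdot,\cdot]$, and write $L=\dv d=-\Box$. The divergence theorem reads $\int_{s>0}\dv\Xi=\int_{s=0}\nu(\Xi)\,dx$. On $s=0$ we have $\nabla f=\nabla v+\omega v_t$ and $d\varphi=(0,\nabla\psi)$, so
\begin{equation}\label{e:oncone}
\begin{gathered}
 \nu(dv)=\omega\cdot\nabla f,\qquad[dv,dv]=|\nabla f|^2-2v_t\,\omega\cdot\nabla f,\\
 \nu(d\varphi)=\omega\cdot\nabla\psi,\qquad[d\varphi,dv]=\nabla\psi\cdot\nabla f-v_t\,\omega\cdot\nabla\psi .
\end{gathered}
\end{equation}

1. Put $h=\frac12(L\varphi-1)$, and
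\[
 \mathsf A=Lv+\tau^2[d\varphi,d\varphi]v,\qquad\mathsf B=[d\varphi,dv]+hv .
\]
Then $e^{\tau\varphi}Lg=\mathsf A-2\tau\mathsf B-\tau v$, and hence
\begin{equation}\label{e:cross}
 -4\tau\int_{s>0}\mathsf{AB}\le\|\mathsf A-2\tau\mathsf B\|^2\le2\|e^{\tau\varphi}\Box g\|^2+2\tau^2\|v\|^2 .
\end{equation}
Let
\[
 \Xi=[d\varphi,dv]\,dv-\tfrac12[dv,dv]\,d\varphi+hv\,dv+\tfrac12\tau^2[d\varphi,d\varphi]v^2\,d\varphi .
\]
The product rule gives
\[
 \dv\Xi-\mathsf{AB}=\Big(\varphi''(dv,dv)-\tfrac12[dv,dv]\Big)+\tau^2v^2\Big(\varphi''(d\varphi,d\varphi)+\tfrac12[d\varphi,d\varphi]\Big)+v[dh,dv].
\]
At $P_*$ the first parenthesis equals $\frac12|\nabla v|^2+\frac12v_t^2-\frac18(v_t+\omega\cdot\nabla v)^2$, which is at least $\frac14|dv|^2$. The second is at least $|\nabla\psi|^2=4a^2$. So near $P_*$, and for large $\tau$, the right side is at least $c(|dv|^2+\tau^2v^2)$.

By \eqref{e:oncone}, the terms of $\nu(\Xi)$ containing $v_t$ cancel on $s=0$, leaving $\nu(\Xi)=\omega\cdot J(f)+hf\,\omega\cdot\nabla f$. An integration by parts shows that the last term has integral $O(\|f\|^2)$. Integrating the identity above and using \eqref{e:cross} proves \eqref{e:carl}.

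2. We have $v_tLv=\dv(v_t\,dv+\frac12[dv,dv]\,dt)$. By \eqref{e:oncone}, this gives $\|\nabla f\|^2=2\int_{s>0}v_tLv$. Also $\|f\|^2=-2\int_{s>0}vv_t$. Since $|Lv|\le|e^{\tau\varphi}\Box g|+C\tau|dv|+C\tau^2|v|$, the Cauchy--Schwarz inequality gives \eqref{e:trace}.
\end{proof}

\subsection{Cancellation of the boundary terms}

\begin{proof}[Proof of Proposition \ref{p:local}]
1. We restore the index $k$. The point $x_*$ is a convex combination of the $z_k$ with all coefficients positive, and the $z_k$ are not collinear. So there are affine functions $\theta_k$, positive near $x_*$, with $\sum_k\theta_k(x)(x-z_k)=0$. With $n_k=(\theta_kr_k)^{1/2}$, this reads
\begin{equation}\label{e:balance}
 \sum_kn_k^2\,\omega_k=0 .
\end{equation}
Let $\chi_k=\chi(x)\tilde\chi(s_k)$, where $\chi$ and $\tilde\chi$ are cutoffs with small supports, equal to $1$ near $x_*$ and $0$ respectively. With $w_k$ from Lemma \ref{l:front}, put
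\[
 g_k=\chi_k\theta_k^{1/2}(2S_k+1)w_k,\qquad v_k=e^{\tau\varphi_k}g_k,\qquad\Phi=e^{\tau\psi}\chi W .
\]
By \eqref{e:front}, the trace of $v_k$ on $s_k=0$ is $n_k\Phi$.

The field $J(n_k\Phi)-n_k^2J(\Phi)$ is a linear combination of $|\Phi|^2$ and its first derivatives, with smooth coefficients independent of $\tau$. So \eqref{e:balance} and integration by parts give
\[
 \Big|\sum_k\int\omega_k\cdot J(n_k\Phi)\,dx\Big|\le C\|\Phi\|^2 .
\]
Put $\mathcal N=\|\Phi\|_\tau^2+\tau\sum_k\|v_k\|_\tau^2$. Sum \eqref{e:carl} over $k$, multiply by $\tau$, and use \eqref{e:trace}. The resulting term $C\tau\|\Phi\|^2$ is at most $C\mathcal N/\tau$ and can be absorbed. Thus, for large $\tau$,
\begin{equation}\label{e:sum}
 \mathcal N\le C\sum_k\|e^{\tau\varphi_k}\Box g_k\|^2 .
\end{equation}

2. We estimate the right side, again omitting $k$. By \eqref{e:front},
\[
 \Box(2S+1)w=(2S+5)(Wb-V_1w).
\]
So in a neighborhood of $P_*$ on which both cutoffs equal $1$,
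\[
 |\Box g|\le C\big(|dg|+|g|+|w|+|W|+|\nabla W|\big).
\]
Outside that neighborhood, $\varphi\le-c$ on the support of $w$, by \eqref{e:peak}. Let $\tilde v=e^{\tau\varphi}\chi\tilde\chi w$. Since $\int_0^\infty e^{-\tau s^2/8}ds\le C\tau^{-1/2}$, we get
\begin{equation}\label{e:source}
 \|e^{\tau\varphi}\Box g\|^2\le C\big(\|v\|_\tau^2+\|\tilde v\|^2+\tau^{-1/2}\|\Phi\|_\tau^2+e^{-c\tau}\big).
\end{equation}

It remains to bound $\tilde v$. The field $S$ is tangent to $s=0$ and has Euclidean divergence $3$. Moreover $S^2\varphi=\varphi''(S,S)+S\varphi$, and $\varphi''(S,S)=|x_*-z|^2>0$ at $P_*$. Expanding the square and integrating the cross term by parts,
\[
 \|S\tilde v-\tau(S\varphi)\tilde v\|^2\ge\int_{s>0}\big(\tau\varphi''(S,S)+(\tau S\varphi)^2+4\tau S\varphi\big)|\tilde v|^2\ge(c\tau-4)\|\tilde v\|^2 .
\]
The left side equals $\|e^{\tau\varphi}S(\chi\tilde\chi w)\|^2$. By the definition of $g$, it is at most $C(\|v\|^2+\|\tilde v\|^2+e^{-c\tau})$. Hence $\|\tilde v\|^2\le C\|v\|^2+Ce^{-c\tau}$ for large $\tau$.

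3. Now \eqref{e:sum} and \eqref{e:source} give $\mathcal N\le C\tau^{-1/2}\mathcal N+Ce^{-c\tau}$. Therefore $\|e^{\tau\psi}\chi W\|^2\le Ce^{-c\tau}$ for all large $\tau$. It follows that $\chi W=0$ on the set $\{2\psi>-c\}$, which is a neighborhood of $x_*$.
\end{proof}

\subsection{Proofs of the main results}\label{s:end}

\begin{proof}[Proof of Theorems \ref{t:six} and \ref{t:gen}]
By Lemma \ref{l:sets}, it is enough to prove Theorem \ref{t:gen}. By Proposition~\ref{p:radial}, $W$ is a smooth function supported in $|x|\le\rho$. Suppose that $W\ne0$. Choose $x_*\in\supp W$ with $a=|x_*|$ maximal, so that $0<a\le\rho$.

Every $z\in Z_{x_*}$ satisfies $|x_*-z|<2-a-|z|$, and $x_*$ is in the interior of the convex hull of these points. By Proposition \ref{p:field}, they satisfy the hypotheses of Proposition \ref{p:local}. Hence $W=0$ near $x_*$, a contradiction.
\end{proof}

\begin{cor}\label{c:wave}
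Let $Z$ be $\rho$-surrounding, let $V_1,V_2\in\V_\rho$, and let $T>0$. If $E_1(t,z,y_i)=E_2(t,z,y_i)$ for all $t>T$, $z\in Z$ and $i=1,2$, then $V_1=V_2$.
\end{cor}

\begin{proof}
For each pair $(z,y_i)$, the difference $w(t)$ of the two signals is bounded and supported in $[0,T]$. By \eqref{e:laplace} and analytic continuation, $G_1(\lambda;z,y_i)-G_2(\lambda;z,y_i)$ equals the entire function $h(\lambda)=\int e^{i\lambda t}w(t)\,dt$. By Proposition \ref{p:log}, $h$ is even. So $w$ is even, and therefore zero. Thus \eqref{e:data} holds, and Theorem \ref{t:gen} applies.
\end{proof}

\end{document}
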